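# Soliton clusters with arbitrary scales, bound pairs, and fast blow-up for the $L^2$-critical Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmid and Wu constructed soliton clusters for the $L^2$-critical Hartree equation in $\mathbb R^4$, assuming equal scales within each cluster, and deduced collision blow-up at the pseudo-conformal rate $|t|^{-1}$. We remove the equal-scale assumption and improve the error from $o(t^{-1/2+})$ to $O(t^{-2})$. We then go beyond hyperbolic-parabolic motion and construct clusters that remain bound for all time. Their tidal interaction makes the bubbles concentrate. This gives infinite-time blow-up at every power rate and at an exponential rate, and finite-time collision blow-up at the rate $|t|^{-\sigma}$ for every $\sigma>1$.

## 1. Introduction

We study
$$i\partial_tu+\Delta u+\Phi(|u|^2)u=0\quad\text{in }\mathbb R^{1+4},\qquad \Phi(f)=K*f,\quad K(x)=|x|^{-2}.\tag{1.1}$$
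Let $Q$ be the positive radial solution of $-\Delta Q+Q=\Phi(Q^2)Q$. Put $M=\int Q^2$ and $\Sigma=\{u\in H^1:xu\in L^2\}$, and let $\mathcal S$ be the Schwartz space. We write $\|\cdot\|$ for the $L^2$ norm and $\alpha_{jk}=\alpha_j-\alpha_k$.

An *$m$-bubble solution* is a solution $u\in C([t_0,\infty);\Sigma)$ of the form
$$u(t,x)=\sum_{j=1}^m\frac1{\ell_j^2}\,Q_j\Big(t,\frac{x-\alpha_j}{\ell_j}\Big)e^{i\gamma_j+i\beta_j\cdot(x-\alpha_j)}+\varepsilon(t,x),\tag{1.2}$$
with time-dependent parameters, where $Q_j(t)\to Q$ in $\mathcal S$, $\varepsilon(t)\to0$ in $\Sigma$, and $\ell_j/|\alpha_{jk}|\to0$. Its mass is $mM$. To leading order the centres obey
$$\ddot\alpha_j=F_j^0(\alpha):=2M\sum_{k\ne j}\nabla K(\alpha_{jk})=-4M\sum_{k\neq j}\frac{\alpha_{jk}}{|\alpha_{jk}|^4}.\tag{1.3}$$
The constant is derived in Proposition 6. It is twice the one printed in [GSW, SW]; dilation by $2^{1/4}$ identifies the orbits of the two systems.

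If an orbit satisfies $|\alpha_{jk}|\gtrsim\sqrt t$ for all $j\ne k$, integration of (1.3) gives
$$\dot\alpha_j=v_j+O(t^{-1/2}),\qquad \alpha_j=v_jt+O(t^{1/2}).\tag{1.4}$$
These are exactly the hyperbolic, parabolic and hyperbolic-parabolic orbits. Bodies with the same $v_j$ form a *cluster*.

### Previous results

Building on the three-dimensional constructions of Krieger–Martel–Raphaël [KMR] and Wu [W1], Gómez, Schmid and Wu [GSW] treated hyperbolic orbits, and parabolic orbits with all scales equal. They expected the equal-scale assumption to be technical.

Schmid and Wu [SW] treated hyperbolic-parabolic orbits with equal scales in each cluster, with an $H^1$ error $o(t^{-1/2+})$. They obtained multi-point collision blow-up with $\|\nabla u(t)\|\asymp|t|^{-1}$, and highlighted the question of which rates are possible in mass-critical problems.

For bounded orbits, Wu [W2] proved a finite-time result in three dimensions. For the mass-critical NLS, Martel and Raphaël [MR] used strong interactions to obtain the rates $\log t$ in infinite time and $|\log|t||/|t|$ in finite time. I know of no earlier solution of (1.1) shown to blow up faster than the pseudo-conformal rate.

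### New results

In the variables $\mathbf d=(\delta\alpha,t\,\delta\dot\alpha)$, the linearization of (1.3) along an orbit $\alpha^\infty$ is
$$t\dot{\mathbf d}=\mathsf M\mathbf d,\qquad \mathsf M(t)=\begin{pmatrix}0&1\\ t^2DF^0(\alpha^\infty(t))&1\end{pmatrix}.$$
Call the orbit *regular* if there is a $C^1$ invertible matrix $\mathsf L(t)$ with $|\mathsf L^{\pm1}|\le t^{o(1)}$ such that $\mathsf L^{-1}(\mathsf M\mathsf L-t\dot{\mathsf L})$ converges as $t\to\infty$.

**Theorem 1 (arbitrary scales).** *Let $\alpha^\infty$ be a regular hyperbolic, parabolic or hyperbolic-parabolic orbit of (1.3), and let $\ell_1^\infty,\dots,\ell_m^\infty>0$ be arbitrary. There are an $m$-bubble solution $u$ and phases $\gamma_j^\infty(t)$ such that*
$$\Big\|u(t)-\sum_j\frac1{(\ell_j^\infty)^2}Q\Big(\frac{x-\alpha_j^\infty(t)}{\ell_j^\infty}\Big)e^{i\gamma_j^\infty(t)+\frac i2\dot\alpha_j^\infty(t)\cdot x}\Big\|_{H^1}=O(t^{-2}).$$

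Regularity is not listed in the statement of [SW]. However, the proof of their Proposition 4.1 uses that $t^2DF^0(\alpha^\infty(t))$ converges, which is the case $\mathsf L=1$. So Theorem 1 covers every orbit to which that argument applies. It also covers spiralling clusters $\alpha_j^\infty=v_jt+\sqrt t\,t^{\Omega_j}(a_j+o(1))$, where $\Omega_j$ is skew-symmetric and depends only on the cluster: take $\mathsf L$ block diagonal with blocks $t^{\Omega_j}$. I make no claim for irregular orbits.

**Theorem 2 (bound pairs).** *Let $n\ge1$, let $v_1,\dots,v_n\in\mathbb R^4$ be distinct, and let $r_1,\dots,r_n>0$. There is a $2n$-bubble solution such that, for each $k$,*
$$\tfrac12(\alpha_{2k-1}+\alpha_{2k})-v_kt\to0,\qquad|\alpha_{2k-1}-\alpha_{2k}|\to r_k,\qquad \sqrt t\,\ell_{2k-1},\ \sqrt t\,\ell_{2k}\to a_*r_k^2,$$
*where $a_*>0$ is universal. Moreover, $t^{-1/2}\|\nabla u(t)\|$ has a finite positive limit.*

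**Theorem 3 (all power rates).** *For every $q>0$ there is a four-bubble solution with $\alpha_j=O(\sqrt t)$ such that $t^{-q}\|\nabla u(t)\|$ has a finite positive limit. There is also a four-bubble solution with bounded centres such that $e^{-t}\|\nabla u(t)\|$ has a finite positive limit.*

**Corollary 4 (finite-time blow-up).** *For each row below, (1.1) has a solution $\tilde u\in C([-t_1,0);\Sigma)$ with the stated behaviour as $t\uparrow0$.*

| Data | $\Vert\nabla\tilde u(t)\Vert$ is asymptotic to a positive multiple of | Weak limit of $\lvert\tilde u(t)\rvert^2$ |
|---|---|---|
| as in Theorem 1 | $\lvert t\rvert^{-1}$ | $M\sum_j\delta_{v_j}$ |
| any distinct $v_1,\dots,v_n$ | $\lvert t\rvert^{-3/2}$ | $2M\sum_k\delta_{v_k}$ |
| any $\sigma>1$ | $\lvert t\rvert^{-\sigma}$ | $4M\delta_0$ |
| none | $\lvert t\rvert^{-1}e^{1/\lvert t\rvert}$ | $4M\delta_0$ |

### Method

There are two new ingredients.

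First, the localized energies of [GSW, SW] produce cutoff errors of size $|\ell_j^{-2}-\ell_k^{-2}|/|\alpha_{jk}|$, which is why equal scales are needed there. We use instead the $L^2$ norm of the error, corrected near each bubble by a localized operator. No cutoff is differentiated. The correction comes from the classical Bogoliubov diagonalization of a quadratic Hamiltonian, written with the Pusz–Woronowicz operator geometric mean.

Second, we compute the tidal law for the scales. A bubble with a companion at distance $r$ satisfies $\ddot\ell\approx C\ell^5/r^8$ with $C>0$. This equation has concentrating solutions, so bubbles can decouple without separating.

High-order multipole approximations come from [KMR], and the phase shift $A_j$ below also appears in [W2]. The backward compactness scheme goes back to Merle [M], and the topological shooting to Côte–Martel–Merle [CMM]. The idea that interactions can drive concentration is from [MR].

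## 2. Preliminaries

Put $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, $\langle y\rangle=(1+|y|^2)^{1/2}$, $\Lambda=2+y\cdot\nabla$ and $M_2=\int|y|^2Q^2$. Equation (1.1) reads $i\partial_tu=\mathcal E'(u)$, where $\mathcal E(u)=\frac12\|\nabla u\|^2-\frac14\int\Phi(|u|^2)|u|^2$. The Hardy, Hardy–Littlewood–Sobolev and Sobolev inequalities give
$$\|\Phi(fg)\|_{L^\infty}\lesssim\|\nabla f\|\|\nabla g\|,\qquad\|\Phi(fg)h\|\lesssim\|f\|\|\nabla g\|\|\nabla h\|.\tag{2.1}$$
So the nonlinearity is locally Lipschitz on $H^1$. By the standard local theory [C], solutions conserve mass and energy, continue while their $H^1$ norm is bounded, and remain in $\Sigma$ or $\mathcal S$ if they start there.

Let
$$L_-=-\Delta+1-\Phi(Q^2),\qquad \Gamma f=2Q\,\Phi(Q\operatorname{Re}f),\qquad\mathcal L=L_--\Gamma .$$
Let $L_+$ be the restriction of $\mathcal L$ to real functions, so that $\mathcal Lf=L_+\operatorname{Re}f+iL_-\operatorname{Im}f$. We use the following known facts ([KLR] and [GSW, §2], restated in [SW, §2]).

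We have $Q\in\mathcal S$, $\mathcal E(Q)=0$, $\ker L_-=\operatorname{span}Q$, $\ker L_+=\operatorname{span}\nabla Q$ and $L_+\Lambda Q=-2Q$. Let $\rho$ be the radial solution of $L_+\rho=|y|^2Q/M_2$; with this normalization $\langle Q,\rho\rangle=\frac12$. There is $C_0$ such that for real $f\in H^1$,
$$\begin{aligned}\langle L_+f,f\rangle+C_0\big(\langle f,Q\rangle^2+|\langle f,yQ\rangle|^2+\langle f,|y|^2Q\rangle^2\big)&\gtrsim\|f\|_{H^1}^2,\\ \langle L_-f,f\rangle+C_0\langle f,\rho\rangle^2&\gtrsim\|f\|_{H^1}^2.\end{aligned}\tag{2.2}$$

The operators $L_\pm$ are Fredholm. If $f\in\mathcal S$ is orthogonal to the kernel, then the solutions of $L_\pm h=f$ lie in $\mathcal S$. Indeed, all derivatives of $\Phi(Q^2)$ are $O(\langle y\rangle^{-2})$, so each inversion of $1-\Delta$ in the equation gains two derivatives and two powers of decay.

For $|d|\ge1$, the Taylor remainder $\mathcal R_n(d,\zeta)=K(d+\zeta)-\sum_{l<n}\frac1{l!}(\zeta\cdot\nabla)^lK(d)$ satisfies
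$$|\mathcal R_n|\le C_n|d|^{-n-2}\langle\zeta\rangle^{n+2}\big(1+K(d+\zeta)\big),\qquad\nabla_d\mathcal R_n=\nabla_\zeta\mathcal R_{n+1}.\tag{2.3}$$
For the bound, use Taylor's theorem when $|\zeta|\le|d|/2$ and estimate each term separately otherwise. The polynomials $(\zeta\cdot\nabla)^lK(d)$ are harmonic in $\zeta$.

## 3. A corrected mass for the linearized flow

Let $\phi_a$ run through the components of $iQ,\ iyQ,\ i|y|^2Q,\ \Lambda Q,\ \nabla Q,\ \rho$. The matrix $\langle i\phi_a,\phi_b\rangle$ is invertible, by parity and the identities
$$\langle Q,\rho\rangle=\tfrac12,\quad\langle Q,\Lambda Q\rangle=0,\quad\langle|y|^2Q,\Lambda Q\rangle=-M_2,\quad\langle y_kQ,\partial_lQ\rangle=-\tfrac M2\delta_{kl}.\tag{3.1}$$

**Lemma 5.** *There is a symmetric real-linear operator $\mathcal K$ on $L^2$ such that:*

1. *$1+\mathcal K\ge c_*$ for some $c_*\in(0,1)$;*
2. *$\langle y\rangle^n\mathcal K$ is bounded on $L^2$ for every $n$;*
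3. *$|\langle i\mathcal Lf,(1+\mathcal K)f\rangle|\lesssim\|f\|\sum_a|\langle if,\phi_a\rangle|$ for $f\in H^2$.*

*Proof.* Let $P_\pm$ be the operators on real $L^2$ whose forms are the left sides of (2.2). They have domain $H^2$, are strictly positive, and satisfy $c_*^2P_\mp\le P_\pm\le c_*^{-2}P_\mp$ for some $c_*\in(0,1)$. Define
$$G_\pm(s)=(P_\mp+s^2P_\pm^{-1})^{-1},\qquad G_\pm=\frac2\pi\int_0^\infty G_\pm(s)\,ds.$$
By the spectral theorem, $\frac2\pi\int_0^\infty(P_\mp+\theta s^2P_\mp^{-1})^{-1}ds=\theta^{-1/2}$ for $\theta>0$. Since inversion reverses operator inequalities, the integrals converge weakly and $c_*\le G_\pm\le c_*^{-1}$. Set $(1+\mathcal K)(f_1+if_2)=G_+f_1+iG_-f_2$. This gives (1).

Let $f\in H^2$ and $h=G_+(s)f$. Then $P_-h\in H^2$ and $(P_++s^2P_-^{-1})P_-h=P_+f$. Thus $P_-G_+(s)f=G_-(s)P_+f$, and so
$$\langle G_+f_1,P_-f_2\rangle=\langle P_+f_1,G_-f_2\rangle .$$
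Hence the left side of (3) vanishes if $L_\pm$ are replaced by $P_\pm$. The finite-rank differences $P_\pm-L_\pm$ give (3).

For (2), the resolvent identity gives
$$G_\pm(s)-(P_\mp+s^2P_\mp^{-1})^{-1}=(P_\mp^2+s^2)^{-1}\,(P_\pm-P_\mp)\,\big(1-P_\mp G_\pm(s)\big).\tag{3.2}$$
Let $L^2_n$ be the space with norm $\|\langle y\rangle^nf\|$. We bound the three factors from right to left.

The last factor maps $L^2$ to $H^{-2}$ uniformly in $s$, because $0\le G_\pm(s)\le P_\mp^{-1}$.

The middle factor maps $H^{-2}$ to $L^2_n$. This is clear for its finite-rank part. For $\Gamma$ it follows by duality, since $\Phi=4\pi^2(-\Delta)^{-1}$ maps $L^{4/3}\cap L^2$ into $\dot H^1\cap\dot H^2$.

Finally, $(1-\Delta+is)^{-1}$ has norm $O(\langle s\rangle^{-1})$ on each $L_n^2$ for real $s$, by differentiation of its symbol. The operator $\mathcal V=1-\Delta-P_\mp$ maps $L^2_n$ to $L^2_{n+2}$. The function $h=(P_\mp+is)^{-1}f$ satisfies $\|h\|\lesssim\langle s\rangle^{-1}\|f\|$ and $h=(1-\Delta+is)^{-1}(f+\mathcal Vh)$. By induction, $\|h\|_{L^2_n}\lesssim\langle s\rangle^{-1}\|f\|_{L_n^2}$ for every even $n$.

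So (3.2) has norm $O(\langle s\rangle^{-2})$ from $L^2$ to $L^2_n$. Integration in $s$ gives (2). ∎

## 4. Approximate solutions and the tidal law

Let $p=(\alpha_j,\beta_j,\ell_j,b_j,\mu_j,\gamma_j)_{j\le m}$, with the $\alpha_j\in\mathbb R^4$ distinct, $\beta_j\in\mathbb R^4$, $\ell_j>0$, and the other entries real. Define unitary operators
$$(g_jf)(x)=\ell_j^{-2}f(y_j)\,e^{i\gamma_j+i\beta_j\cdot(x-\alpha_j)+ib_j|y_j|^2/4},\qquad y_j=(x-\alpha_j)/\ell_j.$$
On parameter space we use the frame $(\partial_a)$ consisting of
$$\partial_{\gamma_j},\quad\ell_j^{-1}\partial_{\beta_j},\quad4\partial_{b_j},\quad-\ell_j\partial_{\ell_j}-2b_j\partial_{b_j},\quad-\ell_j\partial_{\alpha_j}-\ell_j\beta_j\partial_{\gamma_j}-\tfrac{b_j}{2\ell_j}\partial_{\beta_j},\quad\partial_{\mu_j}.$$
For fixed $f$, these fields send $g_jf$ to $g_j$ applied to, respectively,
$$if,\quad iyf,\quad i|y|^2f,\quad\Lambda f,\quad\nabla f,\quad0.\tag{4.1}$$

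Assign weights to the following functions of $p$, componentwise:

- weight $0$ to $\alpha_{jk}/|\alpha_{jk}|$ and $\ell_j/\ell_k$;
- weight $1$ to $e_{jk}=\ell_j/|\alpha_{jk}|$;
- weight $2$ to $\ell_j^2\beta_{jk}/|\alpha_{jk}|$ and $b_j$;
- weight $10$ to $\mu_j$.

Let $\mathcal A_n$ be the real span of the monomials of weight at least $n$. Let $\mathcal I_n\subset\mathcal A_n$ be the span of those that contain at least four factors $e_{jk}$ or at least two factors $\mu_j$. Write $\mathcal A_n\mathcal S$ and $\mathcal I_n\mathcal S$ for finite sums of such coefficients times fixed complex Schwartz functions. Each $\partial_a$ lowers weight by at most $10$ and maps $e_{jk}$ into $e_{jk}\mathcal A_0$. Hence $\partial_a\mathcal I_4\subset\mathcal A_4$.

Put $A_j=\ell_j^2\sum_{k\ne j}(M+\mu_k)K(\alpha_{jk})$. Given vectors $B_j\in\mathcal A_3$ and scalars $D_j\in\mathcal A_4$, let $X$ be the vector field
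$$\dot\alpha_j=2\beta_j,\quad\dot\beta_j=\frac{B_j}{\ell_j^3},\quad\dot\ell_j=\frac{b_j}{\ell_j},\quad\dot b_j=\frac{b_j^2+4D_j}{\ell_j^2},\quad\dot\mu_j=0,\quad\dot\gamma_j=|\beta_j|^2+\frac{1+A_j}{\ell_j^2}.$$
A check on the generators shows that $\ell_j^2X$ maps $\mathcal A_n$ to $\mathcal A_{n+2}$ and $\mathcal I_n$ to $\mathcal I_{n+2}$. Direct differentiation gives
$$(iX+\Delta)g_jf=\ell_j^{-2}g_j\big[i\ell_j^2Xf+\Delta f-f-(A_j+B_j\cdot y+D_j|y|^2)f\big].\tag{4.2}$$

For profiles $V_j(p,y)$ and an order $n$, define
$$W_j(y)=\ell_j^2\sum_{k\ne j}\sum_{l<n}\frac1{l!}\int\big((\ell_jy-\ell_kz)\cdot\nabla\big)^lK(\alpha_{jk})\,|V_k(z)|^2dz,$$
$$E_j=i\ell_j^2XV_j+\Delta V_j-V_j+\Phi(|V_j|^2)V_j+(W_j-A_j-B_j\cdot y-D_j|y|^2)V_j.$$
The tidal matrix $H_j=\sum_{k\ne j}\nabla^2K(\alpha_{jk})$ is symmetric and traceless. We use the Hilbert–Schmidt norm for it, and a colon denotes contraction over two indices.

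**Proposition 6.** *For each $n\ge4$ there are $V_j\in Q+\mu_j\rho+\mathcal I_4\mathcal S$, $B_j\in\mathcal A_3$ and $D_j\in\mathcal A_4$ such that*
$$E_j\in\mathcal I_n\mathcal S,\qquad \mathsf m_j:=\|V_j\|^2-M-\mu_j\in\mathcal I_n,\qquad \mathsf c_j:=\int y|V_j|^2\in\mathcal I_n.\tag{4.3}$$
*Passing from $n$ to $n+1$ changes them by elements of $\mathcal I_n\mathcal S$ and $\mathcal I_n$. The construction commutes with relabelling and with $x\mapsto-x$. There are universal constants $c_0,c_1>0$ such that for $n\ge10$,*
$$2B_j-\ell_j^3F_j\in\mathcal A_{10},\qquad4D_j-c_1\ell_j^8|H_j|^2\in\mathcal A_9,\tag{4.4}$$
*where*
$$F_j=F_j^0(\alpha)+c_0M\sum_{k\ne j}\nabla^3K(\alpha_{jk}):(\ell_j^6H_j+\ell_k^6H_k).\tag{4.5}$$

*Proof.* **The first order.** For $n=4$ take
$$V_j=Q+\mu_j\rho,\qquad B_j=\ell_j^3\sum_{k\ne j}(M+\mu_k)\nabla K(\alpha_{jk}),\qquad D_j=-\mu_j/M_2.$$
Then $\mathsf m_j=\mu_j^2\|\rho\|^2$ and $\mathsf c_j=0$. Since $V_k$ is radial, the mean value property lets us replace $\ell_jy-\ell_kz$ by $\ell_jy$ in $W_j$. Therefore
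$$E_j\in q_jQ+\mathcal I_5\mathcal S,\qquad q_j(y)=\tfrac M2\ell_j^4\,y^TH_jy.$$

**Induction.** Assume (4.3). Since $\langle E_j,iV_j\rangle=\frac12\ell_j^2X\mathsf m_j$, we have $\langle\operatorname{Im}E_j,Q\rangle\in\mathcal I_{n+2}$. Add $h_j+ik_j$, $\delta B_j$, $\delta D_j$ to $V_j$, $B_j$, $D_j$, where
$$L_+h_j=\operatorname{Re}E_j-\delta B_j\cdot yQ-\delta D_j|y|^2Q,\qquad2\langle h_j,Q\rangle=-\mathsf m_j,\qquad2\langle h_j,yQ\rangle=-\mathsf c_j,$$
$$L_-k_j=\operatorname{Im}E_j-M^{-1}\langle\operatorname{Im}E_j,Q\rangle Q,\qquad\langle k_j,Q\rangle=0.$$
This system is uniquely solvable by (3.1). Orthogonality to $\nabla Q$ determines $\delta B_j$, the first constraint determines $\delta D_j$, and the second determines the kernel component of $h_j$. The solution is linear in the data, so its coefficients lie in $\mathcal I_n$. Uniqueness gives the stated symmetries.

The linear terms cancel the old errors modulo $\mathcal I_{n+2}$. Every other change in $E_j$, $\mathsf m_j$, $\mathsf c_j$ also has coefficients in $\mathcal I_{n+2}$:

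- $\ell_j^2X$ raises weight by two;
- the change of $X$ acts on $V_j$ through $\ell_k^{-1}\partial_{\beta_k}V_j$ and $\partial_{b_k}V_j$, which lie in $\mathcal A_4\mathcal S$;
- the new Taylor term in $W_j$ has $n+2$ factors $e_{jk}$;
- each remaining term contains a correction and a further factor of weight at least two.

This proves (4.3) at order $n+1$.

**The tidal deformation.** The function $q_jQ$ belongs to the sector of spherical harmonics of degree two, on which $L_+$ is positive and invertible by (2.2). The first induction step therefore gives, for $n\geq5$,
$$V_j\in Q+\Theta_j+\mathcal A_5\mathcal S,\qquad\Theta_j=L_+^{-1}(q_jQ),$$
and $B_j,D_j$ agree with their initial values modulo $\mathcal A_5$. By rotation invariance there is $c_0$ such that
$$\int y\otimes y\;Q\,L_+^{-1}\big((y^THy)Q\big)=c_0H$$
for all traceless symmetric $H$. Contracting with $H$ shows that $c_0>0$. In particular,
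$$\int y\otimes y\;2Q\Theta_j=c_0M\ell_j^4H_j,\qquad\langle q_jQ,\Theta_j\rangle=\tfrac14c_0M^2\ell_j^8|H_j|^2.\tag{4.6}$$

**The force.** Let $n\ge10$, and drop the index $j$ where possible. Pairing $E$ with $iyV$ and with $\nabla V$ gives, modulo $\mathcal A_{10}$,
$$\langle iV,\nabla V\rangle\equiv\tfrac12\ell^2X\mathsf c\equiv0,\qquad \int(\nabla W-B-2Dy)|V|^2\equiv\ell^2X\langle iV,\nabla V\rangle\equiv0.$$
Thus $MB_j\equiv\int\nabla W_j|V_j|^2$, which is a sum over $k$ and $l$ of
$$\frac{\ell_j^3}{l!}\iint\big((\ell_jy-\ell_kz)\cdot\nabla\big)^l\nabla K(\alpha_{jk})\,|V_j(y)|^2|V_k(z)|^2\,dy\,dz.$$
By (4.3), the term $l=0$ is $\equiv M^2\ell_j^3\nabla K(\alpha_{jk})$ and the term $l=1$ is $\equiv0$. For $l\ge2$, the contribution of $Q(y)^2Q(z)^2$ vanishes by harmonicity, and the rest has weight at least $l+7$. Only $l=2$ with one factor $2Q\Theta$ survives. Now (4.6) gives the first formula in (4.4).

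**The scale.** We have $\int|y|^2|V|^2\in M_2+\mathcal A_5$. Pairing $E$ with $i|y|^2V$ gives
$$2\langle iV,\Lambda V\rangle\equiv\tfrac12\ell^2X\int|y|^2|V|^2\in\mathcal A_7 .$$
Hence $\langle i\ell^2XV,\Lambda V\rangle=\frac12\ell^2X\langle iV,\Lambda V\rangle\in\mathcal A_9$. From now on we work modulo $\mathcal A_9$. Pairing $E$ with $\Lambda V$ gives
$$M_2D\equiv2\mathcal E(V)+\tfrac12\int y\cdot\nabla(W-B\cdot y)\,|V|^2.$$
The functional $\mathcal E+\frac12\|\cdot\|^2$ has critical point $Q$ and Hessian $\mathcal L$ there, and $\|V\|^2\equiv M$. So $2\mathcal E(V)\equiv\langle qQ,\Theta\rangle$.

The polynomial $y\cdot\nabla(W-B\cdot y)$ is harmonic and vanishes at $0$, so it integrates to zero against $Q^2$. It equals $2q$ up to coefficients in $\mathcal A_5$. The last term is therefore $\equiv2\langle qQ,\Theta\rangle$.

Thus $M_2D\equiv3\langle qQ,\Theta\rangle$, which is the second formula in (4.4) with $c_1=3c_0M^2/M_2$. ∎

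Set
$$R_j=g_jV_j,\qquad R(p)=\sum_jR_j,\qquad \Psi=iXR-\mathcal E'(R).$$

## 5. Control of the error

A *regime* consists of constants $\kappa>0$, $\theta\in[0,2]$, $C_*>1$ and a smooth function $\tau(t)\to\infty$ such that
$$\dot\tau\ge\bar\ell^{-2}\eta^4,\qquad\text{where }\ \eta=e^{-\kappa\tau},\quad\bar\ell=\eta^\theta.$$
It follows that, for $a>0$,
$$\int_t^\infty\bar\ell^{-2}\eta^{a+4}\,dt\le\frac{\eta(t)^a}{\kappa a}.\tag{5.1}$$
We call $p$ *admissible at time $t$* if, for all $j\ne k$,
$$C_*^{-1}<\frac{\ell_j}{\bar\ell}<C_*,\quad\frac{\ell_j}{|\alpha_{jk}|}<C_*\eta,\quad\frac{\ell_j^2|\beta_{jk}|}{|\alpha_{jk}|}+|b_j|<C_*\eta^2,\quad\ell_j|\beta_j|<C_*,\quad|\alpha_j|<C_*\eta^{-2}.$$
If also $|\mu_j|\le\eta^{10}$, then each element of $\mathcal A_n$ is $O(\eta^n)$.

Let $N\ge100$ be an integer to be chosen, and use Proposition 6 with $n=2N+11$. **Implicit constants in this section are independent of $N$, provided $t\ge t_0(N)$.** This is possible because the objects of order $n$ differ from those of order $30$ by terms of weight at least $30$. Those terms are $O_N(\eta^{10})$ even after two frame derivatives.

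For admissible $p$ with $|\mu_j|\le\eta^{10}$, and $\partial_a$ belonging to bubble $j$, (4.1) gives
$$V_j=Q+O_{\mathcal S}(\eta^4),\qquad\partial_aR=g_j\phi_a+\sum_kg_kO_{\mathcal S}(\eta^4),\qquad\|\partial_b\partial_aR\|\lesssim1.\tag{5.2}$$
We also have $\|\nabla^lR\|\lesssim\bar\ell^{-l}$ for $l\le2$, and
$$\langle y_j\rangle\langle y_k\rangle\gtrsim\eta^{-1}\qquad(j\neq k).\tag{5.3}$$

**Lemma 7.** *For such $p$,*
$$\|\langle x\rangle\Psi\|+\|\partial_a\Psi\|\le\bar\ell^{-2}\eta^{2N},\tag{5.4}$$
$$\big|\ell_j^2\Phi(|R|^2)(\alpha_j+\ell_jy)-\Phi(Q^2)(y)-A_j-B_j\cdot y-D_j|y|^2\big|\lesssim\eta^4\langle y\rangle^4.\tag{5.5}$$
*If $\langle i\varepsilon,\partial_aR\rangle=0$ for all $a$, and $f_j=g_j^{-1}\varepsilon$, then*
$$|\langle if_j,\phi_a\rangle|\lesssim\eta^4\|\varepsilon\|,\qquad\Big\|2\Phi(\operatorname{Re}\bar R\varepsilon)R-\sum_j\ell_j^{-2}g_j\Gamma f_j\Big\|\lesssim\bar\ell^{-2}\eta^4\|\varepsilon\|.\tag{5.6}$$

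*Proof.* Put $d_{jk}=\alpha_{jk}/\ell_j$, so that $|d_{jk}|\gtrsim\eta^{-1}$. By (4.2),
$$\Psi=\sum_j\ell_j^{-2}g_j\Big[E_j+V_j\sum_{k\ne j}\int\mathcal R_n\big(d_{jk},y-\tfrac{\ell_k}{\ell_j}z\big)|V_k(z)|^2dz\Big]+\sum_{j\ne k}\Phi(R_j\bar R_k)R.$$
By (2.3) and (4.3), the brackets are $O_N(\eta^n)$ in $\mathcal S$, and their frame derivatives are $O_N(\eta^{n-10})$. To differentiate the integral, rescale $z$, use $|\partial_ad_{jk}|\lesssim|d_{jk}|$ and the identity in (2.3), and move the derivative onto the density. By (5.3), $\bar\ell^2\Phi(R_j\bar R_k)$ and its frame derivatives are smaller in $L^\infty$ than any power of $\eta$. Since $|\alpha_j|\lesssim\eta^{-2}$, this proves (5.4).

The same expansion, with $\mathcal R_2$ in place of $\mathcal R_n$, gives (5.5).

The first bound in (5.6) follows from (5.2). For the second, expand the term $\Phi(\operatorname{Re}\bar R\varepsilon)R$ into the terms $\Phi(\operatorname{Re}\bar R_k\varepsilon)R_j$. For $k=j$, use (2.1) and (5.2). For $k\ne j$, the term is
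$$\ell_j^{-2}g_j\Big[V_j(y)\int K\big(d_{jk}+y-\tfrac{\ell_k}{\ell_j}z\big)\operatorname{Re}(\bar V_kf_k)(z)\,dz\Big].$$
The moments of $\operatorname{Re}(\bar V_kf_k)$ of orders zero and one are $O(\eta^4\|\varepsilon\|)$ by the first bound. The remainder $\mathcal R_2$ contributes $O(\eta^4\|\varepsilon\|)$ to the $L^2$ norm of the bracket, by (2.3) and (2.1). ∎

Write $\nu_j=b_j/\ell_j$.

**Proposition 8.** *Given a regime, there are $N$ and $t_0$ with the following property. Let $p_T$ be admissible at a time $T>t_0$, with $\mu=0$, and let $u$ solve (1.1) with $u(T)=R(p_T)$. Then on some interval $(t_*,T]$ we have $u=R(p(t))+\varepsilon$, where $p$ is an admissible $C^1$ curve ending at $p_T$ and depending continuously on $p_T$, and*
$$\|\varepsilon\|_\Sigma\le\eta^{10},\qquad|\mu_j|\le\eta^{10},\tag{5.7}$$
$$\begin{aligned}\dot\alpha_j&=2\beta_j+O(\bar\ell^{-1}\eta^{20}),&2\dot\beta_j&=F_j+O(\bar\ell^{-3}\eta^{10}),\\ \dot\ell_j&=\nu_j+O(\bar\ell^{-1}\eta^{20}),&\dot\nu_j&=c_1\ell_j^5|H_j|^2+O(\bar\ell^{-3}\eta^9).\end{aligned}\tag{5.8}$$
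*Either $t_*=t_0$, or $p(t)$ converges as $t\downarrow t_*$ to a parameter that is not admissible at time $t_*$.*

*Proof.* By (3.1), (5.2) and (5.3), the matrix $\langle i\partial_bR,\partial_aR\rangle$ is uniformly invertible. The implicit function theorem therefore gives a locally unique $p(t)$, continuous in $p_T$, such that
$$\langle i\varepsilon,\partial_aR\rangle=0\quad\text{for all }a.\tag{5.9}$$
It continues backward as long as $p$ is admissible and
$$\|\varepsilon\|\le\eta^N,\qquad\bar\ell\,\|\nabla\varepsilon\|\le\eta^{N/4},\qquad|\mu_j|\le\eta^{10}.\tag{5.10}$$
We strictly improve (5.10). All computations are justified because $u(t)\in\mathcal S$.

**Step 1: modulation.** Let $Y=\dot p-X$, and let $|Y|$ be the size of its coefficients in the frame. Then
$$i\partial_t\varepsilon=\mathcal E''(R)\varepsilon+\mathcal N-\Psi-iYR,\tag{5.11}$$
where
$$\mathcal E''(R)\varepsilon=-\Delta\varepsilon-\Phi(|R|^2)\varepsilon-2\Phi(\operatorname{Re}\bar R\varepsilon)R,\qquad\mathcal N=-\Phi(|\varepsilon|^2)(R+\varepsilon)-2\Phi(\operatorname{Re}\bar R\varepsilon)\varepsilon.$$
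By (2.1) and (5.10), $\|\mathcal N\|\lesssim\bar\ell^{-2}\eta^{5N/4}$.

Differentiate (5.9) in time, and use
$$\partial_a\Psi=iX\partial_aR+i[\partial_a,X]R-\mathcal E''(R)\partial_aR.$$
The commutator $[\partial_a,X]$ is a vector field on parameter space, so its contribution vanishes by (5.9). We obtain
$$\langle iYR,\partial_aR\rangle-\langle i\varepsilon,Y\partial_aR\rangle=\langle\mathcal N-\Psi,\partial_aR\rangle-\langle\varepsilon,\partial_a\Psi\rangle.$$
Consequently,
$$|Y|+\|\mathcal N-\Psi-iYR\|\lesssim\bar\ell^{-2}\eta^{5N/4}.\tag{5.12}$$
Together with (4.4), this gives (5.8). By (5.1), it also gives $|\mu_j|\lesssim\eta^N$.

**Step 2: the $L^2$ norm.** With $f_j=g_j^{-1}\varepsilon$, define
$$\mathcal F=\|\varepsilon\|^2+\sum_j\langle\mathcal Kf_j,f_j\rangle.$$
Let $\mathbf 1$ be the indicator of $\{|y|\le(3C_*\eta)^{-1}\}$. By Lemma 5,
$$\langle\mathcal Kf_j,f_j\rangle\ge-(1-c_*)\|\mathbf 1f_j\|^2-O(\eta)\|\varepsilon\|^2.$$
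The corresponding balls in the variable $x$ are disjoint. Hence $\mathcal F\ge\frac12c_*\|\varepsilon\|^2$.

The Laplacian and the real potential in (5.11) preserve the $L^2$ norm, and $\langle i\Gamma f,f\rangle=-\langle i\mathcal Lf,f\rangle$. So (5.6) and (5.12) give
$$\tfrac12\tfrac d{dt}\|\varepsilon\|^2=-\sum_j\ell_j^{-2}\langle i\mathcal Lf_j,f_j\rangle+O(\bar\ell^{-2}\eta^{2N+4}).$$

Next, conjugate (5.11) by $g_j$, using (4.1) and (4.2). This gives
$$i\ell_j^2\partial_tf_j=\mathcal Lf_j+\mathsf r_j,\qquad\|\langle y\rangle^{-4}\mathsf r_j\|\lesssim\eta^{N+4}.$$
To check the bound, use (5.5) for the potential, (5.6) for the nonlocal term, and (5.12) for the source. The terms $g_k\Gamma f_k$ with $k\ne j$ are controlled by $\langle y_j\rangle^{-4}\lesssim\eta^4\langle y_k\rangle^4$. The action of $Y$ on $g_j$ contributes at most $C\bar\ell^2|Y|(\|\varepsilon\|+\bar\ell\|\nabla\varepsilon\|)$.

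Since $\langle y\rangle^4\mathcal K$ is bounded, we find
$$\tfrac12\dot{\mathcal F}=-\sum_j\ell_j^{-2}\langle i\mathcal Lf_j,(1+\mathcal K)f_j\rangle+O(\bar\ell^{-2}\eta^{2N+4})=O(\bar\ell^{-2}\eta^{2N+4}).$$
The last step uses Lemma 5(3) and (5.6). As $\varepsilon(T)=0$, (5.1) gives $\|\varepsilon\|^2\le\frac CN\eta^{2N}$, with $C$ independent of $N$. Fix $N\ge4C$. This improves the first bound in (5.10).

**Step 3: the gradient.** We have
$$\tfrac d{dt}\mathcal E(R)=\langle\mathcal E'(R),-i\Psi+YR\rangle=O(\bar\ell^{-4}\eta^{5N/4}).$$
Since $\bar\ell\ge\eta^2$, energy conservation and (5.1) give $|\mathcal E(u)-\mathcal E(R)|\lesssim\eta^{5N/4-8}\le\eta^N$. On the other hand,
$$\mathcal E(u)-\mathcal E(R)=\tfrac12\|\nabla\varepsilon\|^2-\langle\Delta R,\varepsilon\rangle-\tfrac14\int\Phi(|u|^2+|R|^2)(|u|^2-|R|^2).$$
The last two terms are $O(\bar\ell^{-2}\|\varepsilon\|)$ by (2.1). Thus $\bar\ell\|\nabla\varepsilon\|\lesssim\eta^{N/2}$, which closes the bootstrap.

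**Step 4: the weight.** Write (5.11) as
$$i\partial_t\varepsilon+\Delta\varepsilon+\Phi(|u|^2)\varepsilon=-\Phi(|u|^2-|R|^2)R-\Psi-iYR.$$
Since $\|xR\|+\|x\partial_aR\|\lesssim\eta^{-2}$, we get
$$\big|\tfrac d{dt}\|x\varepsilon\|\big|\le2\|\nabla\varepsilon\|+C\bar\ell^{-2}\eta^{N/4-2}\lesssim\bar\ell^{-2}\eta^{N/4-2}.$$
So $\|x\varepsilon\|\lesssim\eta^{N/4-6}$, and (5.7) follows. The final alternative holds because $\dot p$ and $\|u\|_{H^1}$ are bounded on $(t_*,T]$. ∎

## 6. Reduction to ordinary differential equations

Primes denote derivatives in $\tau$. A term $o(1)$ is bounded by a fixed function of $t$ that tends to zero. A matrix is *hyperbolic* if it has no eigenvalue on the imaginary axis.

**Proposition 9.** *Fix a regime. Let $\xi(t,p),\chi(t,p)\in\mathbb R^d$ be $C^1$ functions and let $\mathsf A$ be a hyperbolic matrix. Assume the following for large times.*

- **(S1)** *If $|\xi(t,p)|\le1$, then $p$ is admissible at time $t$ and $\chi(t,p)=o(1)$.*
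- **(S2)** *For each $T$ there is a continuous map $\zeta\mapsto p_T(\zeta)$ on $\{|\zeta|\le1\}$, with $\mu=\gamma=0$ and $\xi(T,p_T(\zeta))=\zeta$.*
- **(S3)** *Along every curve that ends at some $p_T(\zeta)$ at time $T$ and satisfies (5.8) and $|\xi|\le1$, we have $(\xi+\chi)'=\mathsf A\xi+o(1)$.*

*Then there is an $m$-bubble solution $u=R(p(t))+\varepsilon$ satisfying (5.7) and $|\xi(t,p(t))|\le1$. The curve $p$ is locally Lipschitz and satisfies (5.8) almost everywhere.*

*Proof.* Split $\mathbb R^d=E^+\oplus E^-$ according to the sign of the real parts of the eigenvalues. Choose inner products on $E^\pm$ for which $\pm\mathsf A$ has positive definite symmetric part. Fix $r_0>0$ such that $|\xi^\pm|\le3r_0$ implies $|\xi|\le\frac12$.

Put $\tilde\xi=\xi+\chi$. After increasing $t_0$, we have $\pm(|\tilde\xi^\pm|^2)'>0$ whenever $|\tilde\xi^\pm|\ge r_0$, along the curves in (S3).

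For $\zeta\in E^-$ with $|\zeta|\le2r_0$, apply Proposition 8 to $p_T(\zeta)$. Follow the curve backward to the first time $t(\zeta)\le T$ at which $|\tilde\xi^-|\ge r_0$. Until then $|\tilde\xi^+|\le r_0$ by the differential inequality. So $|\xi|<1$, and the curve remains admissible.

Suppose such a time $t(\zeta)>t_0$ exists for every $\zeta$. By transversality it is continuous in $\zeta$. The map $\zeta\mapsto\tilde\xi^-(t(\zeta))$ is then continuous and nowhere zero. On $|\zeta|=2r_0$ we have $t(\zeta)=T$, and the map is within $r_0$ of the identity. This contradicts Brouwer's theorem. Hence for each $T$ some solution $u_T$ satisfies (5.7), (5.8) and $|\xi|\le1$ on $(t_0,T]$.

Let $T\to\infty$, normalizing the phases modulo $2\pi$. By Arzelà–Ascoli, along a subsequence the parameter curves converge locally uniformly. The $u_T$ are locally bounded in $L^\infty_t\Sigma$, and their time derivatives in $L^\infty_tH^{-1}$. The embedding $\Sigma\subset L^2$ is compact, so a further subsequence converges in $C_{\rm loc}L^2$.

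By (2.1), the nonlinearities converge in $C_{\rm loc}L^2$ as well. The limit $u$ satisfies Duhamel's formula and is locally bounded in $\Sigma$, so it is a solution in $C_t\Sigma$. The bounds pass to the limit. Finally, $u$ has the form (1.2) with $Q_j=e^{ib_j|y|^2/4}V_j$. ∎

For $m=4$, call $p$ *symmetric* if, for $j=1,2$, we have $(\alpha_{j+2},\beta_{j+2})=-(\alpha_j,\beta_j)$ and the other parameters of bubbles $j$ and $j+2$ agree. If $p_T$ is symmetric, then $u$ is even, and $p(t)$ is symmetric by local uniqueness in (5.9). Proposition 9 therefore remains true with all parameters restricted to symmetric ones.

## 7. Proof of Theorem 1

Take $\tau=\log t$, $\eta=t^{-1/2}$ and $\bar\ell=1$. Let $\mathsf M_\infty$ be the limit in the definition of regularity. Choose $s\in(2,\frac52)$ such that $\mathsf M_\infty+s$ is hyperbolic. With $\mathbf d=(\alpha-\alpha^\infty,\ t(2\beta-\dot\alpha^\infty))$, set $\chi=0$ and
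$$\xi=(\xi_1,\xi_2,\xi_3)=\big(t^s\mathsf L^{-1}\mathbf d,\ \ t(\ell-\ell^\infty),\ \ t^2\nu\big).$$
By (1.4), $|\dot\alpha^\infty_{jk}|/|\alpha^\infty_{jk}|\lesssim t^{-1}$, both within and between clusters. So (S1) holds for large $C_*$. Condition (S2) is immediate.

For $|\xi|\le1$ we have $|\mathbf d|\le t^{-s+o(1)}$, $F-F^0=O(t^{-9/2})$, $D^2F^0=O(t^{-5/2})$ and $|H_j|^2=O(t^{-4})$. Thus (5.8) gives
$$\mathbf d'=\mathsf M\mathbf d+O\big(t^{-5/2}+t^{-1/2}|\mathbf d|^2\big),$$
and therefore
$$\xi_1'=(\mathsf M_\infty+s)\xi_1+o(1),\qquad\xi_2'=\xi_2+\xi_3+o(1),\qquad\xi_3'=2\xi_3+o(1).$$
This is (S3), so Proposition 9 gives a solution with $|\mathbf d|\lesssim t^{-2}$.

Integrating the second line of (5.8) from infinity gives $\nu_j=O(t^{-3})$ and $\ell_j-\ell_j^\infty=O(t^{-2})$. Also $V_j-Q=O_{\mathcal S}(t^{-2})$ and $\|\varepsilon\|_{H^1}\le t^{-5}$. The theorem follows with $\gamma_j^\infty=\gamma_j-\frac12\dot\alpha_j^\infty\cdot\alpha_j^\infty$. ∎

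## 8. Proofs of Theorems 2 and 3

In Theorem 3, two tight pairs orbit each other. The averaged tidal field of one pair sets the size of the other, and that size sets the concentration rate.

### 8.1 Constants and rescaled variables

Choose $c$ and $\kappa$ as follows.

- For Theorem 2, take $c=\kappa=1$.
- For the rate $t^q$, take $\kappa=(q+\frac12)c$, with $c>0$ so small that $c^2\le16M$ and $|\kappa^2-c^2|\le8M$.
- For the exponential rate, take $c=0$ and $\kappa^2=8M$.

In all cases $0\le c<2\kappa$. Put
$$S=\sqrt{1+2ct},\qquad\tau=\int_0^tS^{-2}\,dt,\qquad\eta=e^{-\kappa\tau},\qquad\bar\ell=S\eta^2.$$
Then $S=e^{c\tau}$, $\bar\ell=\eta^{2-c/\kappa}$ and $\dot\tau=\bar\ell^{-2}\eta^4$. So this is a regime.

We use the lens variables
$$x_j=\alpha_j/S,\qquad\pi_j=2S\beta_j-cx_j,\qquad\lambda_j=\ell_j/S,\qquad\sigma_j=S\nu_j-c\lambda_j.$$
By homogeneity, (5.8) becomes
$$\begin{aligned}x_j'&=\pi_j+O(\eta^{18}),&\pi_j'&=c^2x_j+F_j(x,\lambda)+O(\eta^4),\\ \lambda_j'&=\sigma_j+O(\eta^{18}),&\sigma_j'&=c^2\lambda_j+c_1\lambda_j^5|H_j(x)|^2+O(\eta^3).\end{aligned}\tag{8.1}$$

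For a pair, labelled $1,2$ for convenience, put
$$z=x_1-x_2,\qquad w=\pi_1-\pi_2,\qquad Z=x_1+x_2,\qquad\Pi=\pi_1+\pi_2.$$
In Theorem 2 we use these variables for each of the $n$ pairs and set $\mathcal U=0$. In Theorem 3 we use symmetric parameters, so one pair determines everything, and we set
$$\mathcal U(Z,z)=2M\big[K(Z+z)+K(Z-z)-2K(Z)\big].$$

Define
$$I=|z|^2,\qquad J=z\cdot w,\qquad h=\tfrac12|w|^2-\frac{4M}I-\tfrac12c^2I-\mathcal U,$$
and let $\mathbf y=(I,J,h,\lambda_1,\sigma_1,\lambda_2,\sigma_2)$. We will compare $\mathbf y$ with a solution of the system $\mathbf y'=\mathbf f(\mathbf y)$ given by
$$I'=2J,\quad J'=2h+2\kappa^2I,\quad h'=0,\quad\lambda_j'=\sigma_j,\quad\sigma_j'=c^2\lambda_j+48c_1\frac{\lambda_j^5}{I^4}.\tag{8.2}$$
The field $\mathbf f$ is homogeneous of degree one. Since $c_1>0$ and $2\kappa>c$, system (8.2) has the solution $\eta^2\mathbf y_*$, where
$$\mathbf y_*=(1,-\kappa,0,\lambda_*,-2\kappa\lambda_*,\lambda_*,-2\kappa\lambda_*),\qquad \lambda_*=\Big(\frac{4\kappa^2-c^2}{48c_1}\Big)^{1/4}.$$

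### 8.2 The coordinates $\xi$

In Theorem 2, for the $k$-th pair, let $r=r_k$ and $Z^0=2v_kt/S=2v_k\sinh\tau$, and put
$$\xi_{\rm out}=\eta^{-2}\big(Z-Z^0,\ \Pi-(Z^0)'\big).$$

In Theorem 3, let $r=1$ and $\omega=\sqrt{16M-c^2}$. Let $\mathsf O(\tau)$ be the rotation by $\omega\tau$ in the first two coordinates, and put
$$Z^0=(\cos\omega\tau,\sin\omega\tau,0,0),\qquad\xi_{\rm out}=\eta^{-\delta_1}\big(\mathsf O^{-1}(Z-Z^0),\ \mathsf O^{-1}(\Pi-(Z^0)')\big).$$

In both cases put
$$\xi_{\rm in}=\eta^{-\delta}\big(\eta^{-2}\mathbf y-r^2\mathbf y_*\big),$$
where $0<\delta<\delta_1<1$ will be chosen below. Let $\xi$ collect all the vectors $\xi_{\rm out}$ and $\xi_{\rm in}$.

If $|\xi|\le1$ and $t$ is large, then
$$|z|\asymp\eta,\qquad\lambda_j\asymp\eta^2,\qquad|J|+|\sigma_j|\lesssim\eta^2,\qquad|w|^2=\frac{8M}I+O(\eta^2).\tag{8.3}$$
Distances between different pairs are $\asymp\eta^{-1}$ in Theorem 2 and $\asymp1$ in Theorem 3. In both cases $|x_j|+|\pi_j|\lesssim\eta^{-1}$ and $S|x_j|\lesssim\eta^{-2}$. Hence
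$$\ell_j\asymp\bar\ell,\qquad\frac{\ell_j}{|\alpha_{jk}|}\lesssim\eta,\qquad\frac{\ell_j^2|\beta_{jk}|}{|\alpha_{jk}|}\lesssim\eta^2,\qquad|b_j|\lesssim\eta^4,\qquad\ell_j|\beta_j|\lesssim\eta.$$
So $p$ is admissible for large $C_*$.

Choose $\iota$ with $8M\cos2\iota=\kappa^2-c^2$, and let
$$\mathbf n_0=(\cos\iota,0,\sin\iota,0),\qquad\mathbf m_0=(0,\cos\iota,0,\sin\iota).$$
A value $\zeta$ of $\xi$ at time $T$ determines $Z$, $\Pi$ and $\mathbf y$. Set
$$z=\sqrt I\,\mathbf n_0,\qquad w=JI^{-1/2}\mathbf n_0+w_\perp\mathbf m_0,$$
where $w_\perp>0$ is determined by $h$. This defines $p_T(\zeta)$ and proves (S2).

### 8.3 Equations of motion

Consider a curve as in (S3). We have
$$|\nabla^2K(z)|^2=48|z|^{-8},\qquad\nabla^3K(z):\nabla^2K(z)=\tfrac12\nabla|\nabla^2K|^2(z)=-192\,z|z|^{-10}.$$
Also $H_j=\nabla^2K(z)+O(1)$. Two consequences follow from (8.3).

First, the equations for $\lambda_j,\sigma_j$ in (8.2) hold up to $O(\eta^3)$. Second, $F_j-F_j^0$ equals $z$ times a scalar of size $O(\eta^2)$, up to an error $O(\eta^7)$.

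In Theorem 3, symmetry gives
$$F_1^0=2M\big[\nabla K(z)+\nabla K(Z+z)+\nabla K(Z)\big],$$
and $F_2^0$ is obtained by replacing $z$ with $-z$. In Theorem 2, the other pairs contribute $O(\eta^3)$ to $F_1^0+F_2^0$ and $O(\eta^5)$ to $F_1^0-F_2^0$. In both cases, therefore,
$$w'=-\frac{8Mz}{I^2}+c^2z+\nabla_z\mathcal U+\vartheta z+O(\eta^4),\tag{8.4}$$
with a scalar $\vartheta=O(\eta^2)$. Using $|w|\lesssim\eta^{-1}$ and $\vartheta z\cdot w=O(\eta^4)$, we deduce
$$\begin{aligned}I'&=2J+O(\eta^3),\\ J'&=2h+2c^2I+2\mathcal U+z\cdot\nabla_z\mathcal U+O(\eta^3),\\ h'&=-\Pi\cdot\nabla_Z\mathcal U+O(\eta^3).\end{aligned}\tag{8.5}$$

In Theorem 2, $\Pi'=Z+O(\eta^3)$ and $(Z^0)''=Z^0$. So $\xi_{\rm out}$ satisfies, up to $O(\eta)$, a constant linear system with eigenvalues $1$ and $3$.

In Theorem 3,
$$\Pi'=c^2Z-16M\frac Z{|Z|^4}+O(\eta^2),$$
and $Z^0$ is a uniformly rotating solution of the unperturbed equation. Its linearization in the rotating frame is a constant matrix $\mathsf A_0$. Hence
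$$\xi_{\rm out}'=(\mathsf A_0+\kappa\delta_1)\xi_{\rm out}+O(\eta^{\delta_1}).$$
Choose $\delta_1\in(0,1)$ so that this matrix is hyperbolic.

### 8.4 Averaging

We claim that there is a $C^1$ function $\mathbf k(t,p)=O(\eta^4)$ such that
$$(\mathbf y+\mathbf k)'=\mathbf f(\mathbf y)+O(\eta^{2+\delta_1}).\tag{8.6}$$
In Theorem 2 this holds with $\mathbf k=0$ and any $\delta_1\in(0,1)$, because $\mathcal U=0$ and $c=\kappa$.

In Theorem 3, let
$$\mathsf T(\tau)=2M\nabla^2K(Z^0)=2M(8Z^0\otimes Z^0-2).$$
Since $\mathcal U$ is even in $z$ and $|Z-Z^0|+|\Pi-(Z^0)'|\lesssim\eta^{\delta_1}$, Taylor expansion in (8.5) gives
$$J'=2h+2c^2I+4z^T\mathsf Tz+O(\eta^{2+\delta_1}),\qquad h'=-z^T\mathsf T'z+O(\eta^{2+\delta_1}).\tag{8.7}$$

By (8.4), $(z\wedge w)'=O(\eta^2)$. By (8.3), $|z\wedge w|^2=8M+O(\eta^4)$. Integrating from time $T$ shows that the orthogonal projection onto $\operatorname{span}(z,w)$ is $\mathsf P+O(\eta^2)$, where $\mathsf P$ projects onto $\operatorname{span}(\mathbf n_0,\mathbf m_0)$. Since $|\mathsf PZ^0|^2=\cos^2\iota$ for all $\tau$,
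$$\operatorname{tr}(\mathsf T\mathsf P)=8M\cos2\iota=\kappa^2-c^2,\qquad\operatorname{tr}(\mathsf T'\mathsf P)=0.\tag{8.8}$$

For $\mathsf C\in\{\mathsf T,\mathsf T'\}$ put
$$k_{\mathsf C}=\frac{I^2\,z^T\mathsf Cw}{16M}=O(\eta^4).$$
By (8.3) we may write $z=\sqrt I\,\mathbf n$ and $w=\sqrt{8M/I}\,\mathbf m+O(\eta)$, where $\mathbf n,\mathbf m$ is an orthonormal basis of $\operatorname{span}(z,w)$. Then (8.4) gives
$$\begin{aligned}k_{\mathsf C}'&=\frac{I^2}{16M}\Big(w^T\mathsf Cw-\frac{8M}{I^2}z^T\mathsf Cz\Big)+O(\eta^4)\\&=\frac I2\big(\mathbf m^T\mathsf C\mathbf m-\mathbf n^T\mathsf C\mathbf n\big)+O(\eta^4)\\&=\frac I2\operatorname{tr}(\mathsf C\mathsf P)-z^T\mathsf Cz+O(\eta^4).\end{aligned}$$
By (8.7) and (8.8), the claim (8.6) holds with $\mathbf k=(0,4k_{\mathsf T},-k_{\mathsf T'},0,0,0,0)$.

### 8.5 Conclusion

Let $\chi_{\rm out}=0$ and $\chi_{\rm in}=\eta^{-2-\delta}\mathbf k=o(1)$. This completes (S1). By (8.6) and the homogeneity of $\mathbf f$,
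$$(\xi_{\rm in}+\chi_{\rm in})'=\big(D\mathbf f(\mathbf y_*)+(2+\delta)\kappa\big)\xi_{\rm in}+O(\eta^\delta+\eta^{\delta_1-\delta}).$$
Choose $\delta\in(0,\delta_1)$ so that this matrix is hyperbolic. Then (S3) holds.

Proposition 9 now gives a solution with $\eta^{-2}\mathbf y\to r^2\mathbf y_*$. For each pair,
$$|\alpha_1-\alpha_2|=(r+o(1))S\eta,\qquad\ell_j=(\lambda_*r^2+o(1))S\eta^2.$$
Since $\ell_j\beta_j\to0$, (1.2) gives
$$\|\nabla u\|^2=(1+o(1))\|\nabla Q\|^2\sum_j\ell_j^{-2}.$$

In Theorem 2 we have $S\eta=1$, $S\eta^2=(1+2t)^{-1/2}$ and $\frac12SZ=v_kt+O(t^{-1/2})$. This proves the theorem, with $a_*=\lambda_*/\sqrt2$.

In Theorem 3 we have $|\alpha_j|\lesssim S$. If $c>0$, then $S\eta^2=(1+2ct)^{-q}$. If $c=0$, then $S=1$ and $S\eta^2=e^{-2\kappa t}$, and the scaling symmetry of (1.1) changes the exponent $2\kappa$ to $1$. ∎

## 9. Proof of Corollary 4

Let $u$ be one of the solutions above. For $t<0$ put $s=-1/t$ and
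$$\tilde u(t,x)=s^2u(s,sx)\,e^{-is|x|^2/4}.$$
By pseudo-conformal invariance, $\tilde u$ solves (1.1). It lies in $\Sigma$ because $u$ does. From (1.2),
$$|\tilde u(t)|^2\rightharpoonup M\sum_j\delta_{\lim\alpha_j(s)/s},$$
which gives the stated measures. Moreover,
$$\|\nabla\tilde u(t)\|=s\,\Big\|\nabla u(s)-\frac{ix}{2s}u(s)\Big\|.$$

For Theorem 1, $\beta_j-\alpha_j/(2s)\to0$. So the last norm tends to $\|\nabla Q\|\big(\sum_j(\ell_j^\infty)^{-2}\big)^{1/2}$.

For Theorems 2 and 3, $\|xu(s)\|=O(s)$ and $\|\nabla u(s)\|\to\infty$. So $\|\nabla\tilde u(t)\|=(1+o(1))\,s\|\nabla u(s)\|$. Taking $q=\sigma-1$ gives the remaining rates. ∎
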